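\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathscr T}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Fn}{F^{\nu\nu}}

\begin{document}

\title[Second derivative estimates for oblique problems]{Second derivative estimates for augmented Hessian equations with nonlinear oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global second derivative estimates for oblique boundary value problems for augmented Hessian equations with strictly regular matrix function. For orthogonally invariant operators the estimate holds for every concave boundary operator, without the additional structure conditions of Jiang and Trudinger, and the tangential second derivatives are bounded above in arbitrary smooth domains. Domain convexity is required only at the boundary values of the gradient, and for the $k$-Hessians and their quotients it need not be uniform. Counterexamples show that concavity of the boundary operator cannot be dropped, and that uniform convexity cannot be relaxed for general operators.
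\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with second derivative estimates up to the boundary for fully nonlinear elliptic equations under oblique boundary conditions. For the Neumann problem in uniformly convex domains, such estimates were found by Lions, Trudinger and Urbas \cite{LTU} for the Monge-Amp\`ere equation and by Ma and Qiu \cite{MQ} for the $k$-Hessian equations. They can fail for other oblique conditions \cite{Urbas}. Jiang and Trudinger \cite{JT1} showed that general oblique conditions can be treated when the Hessian is augmented by a matrix satisfying the strict regularity condition of Ma, Trudinger and Wang \cite{MTW}. Their main estimate, however, admits nonlinear boundary conditions only under a hypothesis which excludes the $k$-Hessians for $k<n$, and it needs uniform convexity of the domain for an unbounded set of gradients. We remove the first restriction for all orthogonally invariant operators, and we reduce the second to a condition at the boundary values of the solution.

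The problems we consider are
\begin{align}
F(D^2u-A(\cdot,u,Du))&=B(\cdot,u,Du)\quad\text{in }\Omega,\label{eq}\\
G(\cdot,u,Du)&=0\quad\text{on }\partial\Omega,\label{bc}
\end{align}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. The symmetric matrix $A$ and the scalars $B,G$ are functions of $(x,z,p)$, and $G$ is called quasilinear if it is affine in $p$. We write $d$ for the distance to $\partial\Omega$ and fix a strip $\Omega_\rho=\{x\in\Omega: d<\rho\}$, $\rho\le 1$, on whose closure $d$ is as smooth as $\partial\Omega$. There $\nu=Dd$ extends the inner normal, and $P=I-\nu\otimes\nu$ is the projection onto tangential vectors.

The function $F$ is of class $C^2$ on an open convex cone $\Gamma$ of symmetric matrices, which has vertex $0$ and contains the positive matrices. A function $u$ is admissible if $w:=D^2u-A(\cdot,u,Du)\in\Gamma$. Setting $\T=\operatorname{trace}F_r$, we use the following conditions, labelled as in \cite{JT1}.
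\begin{itemize}
\item[{\bf F1}:] $F_r>0$ in $\Gamma$.
\item[{\bf F2}:] $F$ is concave.
\item[{\bf F3}:] $F(\Gamma)=(a_0,\infty)$ with $a_0\ge-\infty$, and $\limsup_{r\to r_0}F(r)\le a_0$ for $r_0\in\partial\Gamma$.
\item[{\bf F4}:] $\lim_{t\to\infty}F(tr)=\infty$ for each $r\in\Gamma$.
\item[{\bf F5$^+$}:] $\T\to\infty$ as $|r|\to\infty$.
\item[{\bf F6}:] $F_{r_{ij}}r_{ik}r_{jk}\le o(|r|)\T$ as $|r|\to\infty$.
\end{itemize}
The last two limits are uniform for $F(r)$ in compact subsets of $(a_0,\infty)$. We call $F$ orthogonally invariant if $\Gamma$ and $F$ are preserved by orthogonal conjugation. The main examples are
$$F_{k,l}=(S_k/S_l)^{1/(k-l)}\ \text{ on }\ \Gamma_k=\{S_1,\dots,S_k>0\},\qquad 0\le l<k\le n,$$
where $S_j$ is the $j$-th elementary symmetric function of the eigenvalues. They satisfy F1--F4, and $F_k=F_{k,0}$ satisfies F5$^+$ for $k\ge2$. Conditions F1--F4 and F5$^+$ also hold for $\tilde F_{n-1}(r)=\det^{1/n}((\operatorname{trace}r)I-r)$ on $\mathcal P_{n-1}=\{r<(\operatorname{trace}r)I\}$; see \cite[Section 4.2]{JT1}.

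The matrix $A$ is strictly regular if $A_{ij}^{kl}\xi_i\xi_j\eta_k\eta_l>0$ for all nonzero $\xi\perp\eta$, where upper indices denote derivatives in $p$. Our standing hypothesis is the following.
\begin{itemize}
\item[{\bf (H)}] $\partial\Omega\in C^{3,1}$, $F$ satisfies F1--F4, $A,B\in C^2(\bar\Omega\times\R\times\R^n)$, $A$ is strictly regular in $\bar\Omega$, $B>a_0$, and $G\in C^{2,1}(\partial\Omega\times\R\times\R^n)$. Either F5$^+$ holds or $B$ is convex in $p$. The function $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ is an admissible solution of \eqref{eq}--\eqref{bc} with
$$G_p(\cdot,u,Du)\cdot\nu\ge\beta_0>0,\qquad G_{pp}(\cdot,u,Du)\le0\quad\text{on }\partial\Omega.$$
\end{itemize}
Constants $C,c>0$ depend on $F,\Omega,\beta_0,|u|_{1;\Omega}$ and on $A,B,G$. The last three enter only through their norms, the modulus of strict regularity and a lower bound for $B$, on bounded sets.

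Our first estimate involves no geometric condition on $\Omega$ and no normal second derivatives.

\begin{Theorem}\label{T1}
Assume {\rm(H)} and let $F$ be orthogonally invariant. Then $u_{\tau\tau}(x)\le C$ for all $x\in\bar\Omega_\rho$ and all unit vectors $\tau\perp\nu(x)$.
\end{Theorem}

The remaining derivative is governed by the $A$-curvature matrix of \cite{JT1},
$$K_A(x,z,p)=-D^2d+P\,(D_pA(x,z,p)\cdot\nu)\,P,\qquad x\in\partial\Omega.$$
We only use its values $\KK=K_A(\cdot,u,Du)$ on the solution, and we require that, for some constants $\sigma,\mu_0>0$,
\begin{equation}\label{conv}
\KK+\mu_0\,\nu\otimes\nu-\sigma I\in\Gamma\quad\text{on }\partial\Omega.
\end{equation}
In the absence of F5$^+$ we also use the condition
\begin{equation}\label{sign}
B_p(\cdot,u,Du)\cdot\nu\ge0\quad\text{on }\partial\Omega.
\end{equation}
We can now state the main result.

\begin{Theorem}\label{T2}
Assume {\rm(H)}, \eqref{conv}, and either F5$^+$ or \eqref{sign}. Suppose that one of the following holds:
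\begin{itemize}
\item[(i):] $F$ is orthogonally invariant;
\item[(ii):] $G$ is quasilinear;
\item[(iii):] $F$ satisfies F6.
\end{itemize}
Then
\begin{equation}\label{main}
\sup_\Omega|D^2u|\le C,
\end{equation}
where $C$ depends also on $\sigma$ and $\mu_0$.
\end{Theorem}

\begin{remark}
Theorem \ref{T2} contains \cite[Theorem 1.2]{JT1}. Case (i) is the principal addition, and it admits all concave oblique $G$ for all the operators $F_{k,l}$. In case (ii) we have removed the hypothesis $\Gamma\subset\mathcal P_{n-1}$. Without F5$^+$, that theorem takes $B$ independent of $p$. Finally, it imposes convexity for every $p$ with $G(x,u,p)\ge0$, which implies \eqref{conv} by compactness. The difference matters: if $A=\frac12|p|^2I$, $\Gamma\subset\mathcal P_{n-1}$ and $G$ is linear with $G_p$ not normal, then no domain satisfies that hypothesis. An intermediate condition in a boundary strip, and its reduction to the boundary in the Neumann case, are noted in \cite[Remark 1.2]{JT1}.
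\end{remark}

For the main examples we reach the borderline case of \eqref{conv}.

\begin{Theorem}\label{T3}
Assume {\rm(H)} with $F=F_{k,l}$, $k\ge2$. If $l>0$, let $B$ be convex in $p$ and satisfy \eqref{sign}. If the tangential eigenvalues $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ of $\KK$ satisfy
\begin{equation}\label{weak}
S_j(\kappa)\ge0\quad\text{on }\partial\Omega,\qquad j=1,\dots,k-1,
\end{equation}
then the estimate \eqref{main} holds.
\end{Theorem}

The next result shows that concavity of $G$ is needed in all three theorems, and that Theorem \ref{T3} does not extend to all orthogonally invariant operators.

\begin{Theorem}\label{T4}
In each of the following cases there are admissible solutions $u_\epsilon\in C^\infty(\bar\Omega)$, bounded in $C^1(\bar\Omega)$ and with data bounded in every $C^j$, such that $\sup_{\partial\Omega}|D^2u_\epsilon|\to\infty$ as $\epsilon\to0$.
\begin{itemize}
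\item[(i):] $F=F_k$ with any $2\le k\le n$, $A=(\frac12|p|^2+p_n-1)I$, $B=1$, and
$$G=p\cdot\nu+\theta\sqrt{1+|p|^2}-\varphi_\epsilon(x)$$
with any $\theta\in(0,1)$. Here $\Omega$ is a suitable smooth convex domain, $\KK\ge\frac14P$, and a pure tangential second derivative tends to $+\infty$.
\item[(ii):] $F=\tilde F_{n-1}$ with any $n\ge4$, $A=(\frac12|p|^2+|x|^2-\frac12-\epsilon)I$, $B=B_\epsilon(x)\ge c>0$, and $G=p\cdot\nu+1$. Here $\Omega$ is the unit ball and $\KK=0$.
\end{itemize}
\end{Theorem}

Thus, for the capillarity operators in (i) with $|\theta|<1$, the estimate holds in general exactly when $\theta\le0$. Two other limits are already known. The examples of Li and Nguyen \cite{LN} show that \eqref{weak} cannot be omitted. Those of Lyu \cite{Lyu}, with $A=0$ and $3\le k\le n-2$, show that strict regularity is needed even for Neumann conditions.

The sequels to \cite{JT1} treat matrices which are merely regular, under stronger concavity or monotonicity conditions \cite{JT2}, and local estimates for semilinear $G$ \cite{JT3}. Hu and Jiang \cite{HJ} have recently treated a uniformly elliptic class with quasilinear $G$. The closest predecessors of Theorems \ref{T1} and \ref{T3} concern the Neumann problem of conformal geometry. They are the local estimates of Jin, Li and Li \cite{JLL} and S.~Chen \cite{Chen} for umbilic boundaries of locally conformally flat manifolds, and those of X.~Chen and Wei \cite{CW} for $F_2$ and general boundaries. Corollary \ref{Cor} gives the global estimate for all $F_{k,l}$, $k\geq 2$, on arbitrary compact manifolds.

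Our auxiliary function for Theorem \ref{T1} is modelled on those of \cite{JLL,CW}. We combine it with the rotation identity of Ivochkina, Trudinger and Wang \cite{ITW}, also used in \cite[Lemma 2.1]{JT1}. The point is to choose the rotation at the maximum point, and then project it to an exactly tangential field. Strict regularity absorbs the resulting error.

Theorem \ref{T1} is proved in Section \ref{S2}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S3}. Section \ref{S4} contains the counterexamples, the application to conformal geometry and a statement of the case which remains open.

\section{Tangential second derivative estimates}\label{S2}

We assume (H) in this section and the next. By F3, $w\in\Gamma$ on all of $\bar\Omega$. Let $F^{ij}$, $F^{ij,kl}$ be the derivatives of $F$ at $w$, and set
$$\LL=F^{ij}(D_{ij}-A^k_{ij}D_k)-B_{p_k}D_k,\qquad \E=F^{ij}u_{ik}u_{jk},\qquad \Fn=F^{ij}\nu_i\nu_j.$$
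Vector subscripts denote contractions, so that $u_{\xi\tau}=u_{ij}\xi_i\tau_j$ and $Du_\xi=(D^2u)\xi$.

Concavity gives $F(tr')\le F(r)+F_r(r)\cdot(tr'-r)$ for $r,r'\in\Gamma$ and $t>0$. Using F4, first for general $r'$ and then for $r'=I$, we obtain
\begin{equation}\label{basic}
F_r(r)\cdot r'>0\quad(r,r'\in\Gamma),\qquad \T\ge c,\qquad 0\le F^{ij}w_{ij}\le C\T.
\end{equation}
In particular $F_r(I)\cdot w>0$. Hence $D^2u\le tI$ at a point, with $t\ge1$, implies $|D^2u|\le Ct$ there.

\subsection{Differential inequalities}
From \eqref{basic} and the differentiated equation,
\begin{equation}\label{first}
|\LL u|+|\LL u_k|\le C\T,\qquad \LL|Du|^2\ge2\E-C\T.
\end{equation}
For a function $g(x,u,Du)$, the chain rule and the Cauchy--Schwarz inequality then give
\begin{equation}\label{chain}
|\LL g|\le C_g\begin{cases}\T+\E&\text{in general},\\ \T+\sqrt{\T\E}&\text{if $g$ is affine in }p,\\ \T&\text{if $g$ is independent of }p,\end{cases}
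\end{equation}
where $C_g$ depends also on the $C^{1,1}$ norm of $g$. If $g$ is only $C^{1,1}$, these hold almost everywhere.

As in \cite{JT1}, strict regularity yields $A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge c|\xi|^2|\eta|^2-C(\xi\cdot\eta)^2$ for all $\xi,\eta$, and therefore
$$F^{ij}A^{kl}_{ij}\eta_k\eta_l\ge c\T|\eta|^2-CF^{ij}\eta_i\eta_j.$$
Let $\xi$ be a constant unit vector and $X=D_\xi w$. Differentiating \eqref{eq} twice gives
\begin{equation}\label{second}
\begin{split}
\LL u_{\xi\xi}&=-F^{ij,kl}X_{ij}X_{kl}+(F^{ij}A_{ij}^{kl}+B_{p_kp_l})u_{k\xi}u_{l\xi}+O(\T(1+|Du_\xi|))\\
&\ge-F^{ij,kl}X_{ij}X_{kl}+c\T|Du_\xi|^2-C(\T+\E).
\end{split}
\end{equation}
Here the term in $B_{pp}$ is either nonnegative or is absorbed by means of F5$^+$.

For a large constant $a$, the function $v=u_{\xi\xi}+a|Du|^2$ thus satisfies $\LL v\ge\T(cv^2-C)$. At a positive interior maximum of $\zeta^2v$, where $\zeta\in C^2(\bar\Omega)$, we have $\LL v\le C_\zeta\T v/\zeta^2$, so that $\zeta^2v\le C_\zeta$. This recovers the estimates of \cite[Theorem 1.1]{JT1} in the form
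\begin{equation}\label{int}
\sup_{\{d\ge\rho\}}|D^2u|\le C,\qquad \sup_\Omega|D^2u|\le C\big(1+\sup_{\partial\Omega}|D^2u|\big).
\end{equation}

The following lemma extends \eqref{second} to vector fields whose Jacobian is skew symmetric at a single point.

\begin{Lemma}\label{L1}
Let $F$ be orthogonally invariant, and let $\tau$ be a $C^2$ vector field near $x_0\in\Omega$, with $|\tau(x_0)|=1$ and $D\tau(x_0)$ skew symmetric. Then at $x_0$,
$$\LL(u_{\tau\tau})\ge c\T|Du_\tau|^2-C_1(\T+\E),$$
where $C_1$ depends also on the $C^2$ norm of $\tau$.
\end{Lemma}

\begin{proof}
Put $\xi=\tau(x_0)$, $S_{ki}=D_i\tau_k(x_0)$ and $X=D_\xi w$. Since $u_{ij\xi}=X_{ij}+O(1+|Du_\xi|)$, we have at $x_0$
\begin{align*}
\LL(u_{\tau\tau})&=\LL u_{\xi\xi}+4F^{ij}u_{ik\xi}S_{kj}+2F^{ij}u_{kl}S_{ki}S_{lj}+2u_{k\xi}\LL\tau_k\\
&=\LL u_{\xi\xi}+F_r\cdot(4XS+2S^TwS)+O(\T(1+|Du_\xi|)).
\end{align*}
Invariance and concavity give, for small $|t|$,
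$$F(w+tX)\le F(w)+F_r\cdot\big(e^{tS^T}(w+tX)e^{tS}-w\big),$$
with equality at $t=0$. Comparing second derivatives there, we find
$$F^{ij,kl}X_{ij}X_{kl}\le F_r\cdot(4XS+2S^TwS+2wS^2).$$
As $|F_r\cdot wS^2|\le C(\T+\E)$, the lemma follows from \eqref{second}.
\end{proof}

\subsection{Estimates near the boundary}
Extend $G$ to be constant along normals. On $\partial\Omega$ we set
$$\gamma=\frac{G_p}{G_p\cdot\nu},\qquad q=\frac{G_x+G_zDu}{G_p\cdot\nu},$$
evaluated on $u$, so that $\gamma\cdot\nu=1$. The function $g=G(\cdot,u,Du)$ vanishes on $\partial\Omega$. Hence $g_\tau=0$ and $g_{\tau\tau}=g_\gamma d_{\tau\tau}$ there, for tangential $\tau$. The first identity says that $u_{\gamma\tau}=-q\cdot\tau$. Consequently, on $\partial\Omega$,
\begin{gather}
Du_\gamma=u_{\gamma\gamma}\nu+O(1),\qquad |Du_\tau|\le C(|PDu_\tau|+|\tau|),\label{mixed}\\
u_{\xi\xi}+2b\,q\cdot\tau=u_{\tau\tau}+b^2u_{\gamma\gamma}\qquad\text{for }\xi=\tau+b\gamma,\ \ b=\xi\cdot\nu.\label{split}
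\end{gather}
The second identity gives
\begin{equation}\label{third}
u_{\gamma\tau\tau}=u_{\gamma\gamma}d_{\tau\tau}-\frac{G_{p_kp_l}u_{k\tau}u_{l\tau}}{G_p\cdot\nu}+O(|\tau|^2+|\tau||Du_\tau|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider
$$v(x,\xi)=e^{Kd}(u_{\xi\xi}+H),\qquad H=a|Du|^2+a'D_\nu u,$$
for $x\in\bar\Omega_\rho$ and unit $\xi\perp\nu(x)$. The positive constants $a,a',K$ will be chosen in this order. Let $m$ be the maximum of $v$, attained at $(x_0,\xi)$. We may assume that $m\ge1$, that $u_{\xi\xi}(x_0)\ge1$ and, by \eqref{int}, that $d(x_0)<\rho$.

Suppose first that $x_0\in\Omega_\rho$. At $x_0$ put $\eta=(D^2d)\xi$, which is tangential, and $S=\eta\otimes\nu-\nu\otimes\eta$. Since $S^T\nu=-\eta$, we have $\nu(x)\cdot(\xi+S(x-x_0))=O(|x-x_0|^2)$. The tangential field
\begin{equation}\label{field}
\tau(x)=P(x)\big(\xi+S(x-x_0)\big)
\end{equation}
therefore satisfies $\tau(x_0)=\xi$ and $D\tau(x_0)=S$. Its $C^2$ norm is bounded in terms of $\Omega$. Fix $a=C_1+1$, with $C_1$ from Lemma \ref{L1}, and let $C'$ denote constants depending also on $a',K$. By \eqref{first} and \eqref{chain}, $\LL H\ge(2a-1)\E-C'\T$. Now $u_{\tau\tau}\le|\tau|^2(me^{-Kd}-H)$, with equality at $x_0$. Hence at $x_0$,
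$$\LL(u_{\tau\tau})\le-\LL H+C'(m\T+\sqrt{\T\E})\le-2C_1\E+C'm\T.$$
Lemma \ref{L1} gives $|Du_\xi|^2\le C'm$. Since $u_{\xi\xi}\ge e^{-K\rho}m-C'$, we conclude that $m\le C'$.

Suppose next that $x_0\in\partial\Omega$. Then $\xi$ is an eigenvector for the largest tangential eigenvalue of $PD^2uP$, so $|Du_\xi|\le Cu_{\xi\xi}$ by \eqref{mixed}. By \eqref{split}, $D^2u\le Cu_{\xi\xi}I+u_{\gamma\gamma}\nu\otimes\nu$. As $F_r(I)\cdot w>0$, this implies $u_{\gamma\gamma}\ge-Cu_{\xi\xi}$. We differentiate $v(x,P\xi/|P\xi|)$ in the inward direction $\gamma$. Using \eqref{mixed}, \eqref{third} and $G_{pp}\le0$, we obtain
$$0\ge Km+(a'+2aD_\nu u)u_{\gamma\gamma}-C_2|u_{\gamma\gamma}|-Cu_{\xi\xi}-C(a+a'),$$
where $C_2=\sup|D^2d|$. Take $a'=C_2+2a\sup|Du|$. The two terms in $u_{\gamma\gamma}$ then have nonnegative sum if $u_{\gamma\gamma}\ge0$, and are $O(u_{\xi\xi})$ otherwise. Thus $Km\le C_3m$, with $C_3$ independent of $K$. The choice $K=C_3+1$ excludes this case.
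\end{proof}

\section{Global second derivative estimates}\label{S3}

We begin with orthogonally invariant operators. By Theorem \ref{T1}, \eqref{int} and \eqref{split}, it remains to bound $u_{\gamma\gamma}$ from above at an arbitrary boundary point. Take this point as the origin, write $\gamma_0=\gamma(0)$, and set
$$W_0=\frac{G_p\cdot(Du-Du(0))+G_z(u-u(0))+G_x\cdot x}{G_p\cdot\nu},$$
with $G_p,G_z,G_x$ and $\nu$ frozen at the origin. By \eqref{first} and Taylor's formula,
\begin{gather}
|W_0|\le C,\quad DW_0=Du_{\gamma_0}+O(1),\quad|\LL W_0|\le C\T\quad\text{in }\Omega,\label{W1}\\
|W_0|\le C(|x|^2+|Du-Du(0)|^2)\quad\text{on }\partial\Omega.\label{W2}
\end{gather}

There are two alternatives for the cone. Suppose that $\Gamma\not\subset\mathcal P_{n-1}$. Then some $r\in\Gamma$ has nonpositive trace on a hyperplane $e^\perp$, $|e|=1$. Averaging $r$ over the orthogonal maps fixing $e$ and adding a nonnegative matrix, we see that $e\otimes e\in\Gamma$. By openness and invariance, $e\otimes e-cI\in\Gamma$ for all unit $e$. By \eqref{basic}, therefore,
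\begin{equation}\label{alt}
\text{either}\quad\Gamma\subset\mathcal P_{n-1}\quad\text{or}\quad F_r\ge c\T I.
\end{equation}

\subsection{Cones contained in $\mathcal P_{n-1}$}\label{S31}
In this case $\operatorname{trace}(PwP)>0$, so Theorem \ref{T1} gives
\begin{equation}\label{block}
|PD^2uP|\le C\quad\text{in }\bar\Omega_\rho.
\end{equation}
If $x\in\Omega_\rho$ has nearest boundary point $x'$ and $d=d(x)$, it follows that
\begin{equation}\label{holder}
|P(Du(x)-Du(x'))|\le C\sqrt d.
\end{equation}
Indeed, let $\alpha$ be a unit speed geodesic of $\partial\Omega$ with $\alpha(0)=x'$. The function $\phi=u(\alpha+d\nu(\alpha))-u(\alpha)$ satisfies $|\phi|\le Cd$ and, by \eqref{block}, $|\phi''|\le C$. Hence $|\phi'(0)|\le C\sqrt d$, which gives \eqref{holder}.

The next lemma uses the logarithmic barrier familiar from boundary gradient estimates \cite[Chapter 14]{GT}. It requires no convexity of $\Omega$. We put $\chi=0$ if $B$ is convex in $p$ and satisfies \eqref{sign}, and $\chi=1$ otherwise.

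\begin{Lemma}\label{L2}
Let $F$ be orthogonally invariant, $\Gamma\subset\mathcal P_{n-1}$ and $K,s_0\ge1$. Either \eqref{main} holds with $C$ depending also on $K,s_0$, or there are $x\in\Omega_\rho$ and $s\ge s_0$ such that, at $x$,
\begin{gather}
w=t\,\nu\otimes\nu+O(1),\qquad cs\le t\le2s,\label{shape}\\
(K-1)s^2\Fn+sF_r\cdot\KK(x')\le C\T+C\chi s.\label{key}
\end{gather}
The constants in \eqref{shape} and \eqref{key} are independent of $K$ and $s_0$.
\end{Lemma}

\begin{proof}
Fix $r_0\le\rho$ so that $\gamma_0\cdot\nu\ge\frac12$ in $\Omega\cap B_{r_0}$. By \eqref{block} and \eqref{mixed}, $|Du-Du(0)|\le C|x|$ on $\partial\Omega$. We can thus fix $C_0$ so that $W=W_0-C_0|x|^2$ is nonpositive on $\partial\Omega$ and outside $B_{r_0}$. Let
$$\psi(d)=K^{-1}\log(1+\Lambda d),\qquad\text{so that}\quad\psi'=\Lambda K^{-1}e^{-K\psi},\quad\psi''=-K\psi'^2.$$
If $W\le\psi(d)$, then $u_{\gamma\gamma}(0)\le C+\Lambda/K$. If this happens for every choice of origin, we obtain \eqref{main}.

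Otherwise $W-\psi(d)$ has a positive maximum at some $x\in\Omega\cap B_{r_0}$. Put $s=\psi'(d)$ there. Then $sd\le\psi<W\le C$, and so $s\ge s_0$ for a suitable $\Lambda$ depending on $K,s_0$. From $DW=s\nu$ we get $Du_{\gamma_0}=s\nu+O(1)$. Together with \eqref{block}, this gives \eqref{shape} with $t=s/(\gamma_0\cdot\nu)$. Set
\begin{equation}\label{h}
h=D_pA(\cdot,u,Du)\cdot\nu-D^2d.
\end{equation}
The inequality $\LL(W-\psi(d))\le0$ at $x$ yields
\begin{equation}\label{touch}
Ks^2\Fn+s(F_r\cdot h+B_p\cdot\nu)\le C\T.
\end{equation}

We now compare $x$ with $x'$. By \eqref{holder}, $Du(x)-Du(x')=\vartheta\nu+O(\sqrt d)$ for some bounded $\vartheta$. Since
$$sd\le W(x)-W(x')=\gamma_0\cdot(Du(x)-Du(x'))+O(d),$$
we have $\vartheta\ge csd-C\sqrt d$. By strict regularity, the derivative of $K_A$ with respect to $p$ in the direction $\nu$ lies between $cP$ and $CP$. Hence $PhP\ge\KK(x')+(csd-C\sqrt d)P$ at $x$. Since $h$ and $sd$ are bounded and $|F_r\nu|\le\sqrt{\T\Fn}$, we deduce
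$$F_r\cdot h\ge F_r\cdot\KK(x')+(csd-C\sqrt d)\T-C\sqrt{\T\Fn}.$$
If $\chi=0$, the same comparison and the convexity of $B$ give $B_p\cdot\nu\ge-C\sqrt d$. In either case $B_p\cdot\nu\ge-C\sqrt d\,\T-C\chi$. Finally,
$$s(csd-C\sqrt d)\ge-\frac{C^2}{4c},\qquad Cs\sqrt{\T\Fn}\le s^2\Fn+C^2\T.$$
Inserting these bounds into \eqref{touch} proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i) when $\Gamma\subset\mathcal P_{n-1}$]
By \eqref{conv} and \eqref{basic}, $F_r\cdot\KK(x')\ge\sigma\T-\mu_0\Fn$. With $K=2$ and $s_0\ge\mu_0$, inequality \eqref{key} gives $\sigma s\T\le C\T+C\chi s$. If $\chi=1$, then F5$^+$ holds, so $\T\to\infty$ as $s\to\infty$ by \eqref{shape}. In both cases the inequality is impossible for large $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\Gamma_k\subset\mathcal P_{n-1}$, and we again exclude the second alternative in Lemma \ref{L2}.

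Let $\kappa$ be the tangential eigenvalues of $\KK(x')$, and put $\hat\kappa=\kappa+\epsilon(1,\dots,1)$ with $\epsilon=1/s$. By \eqref{weak}, each $S_j(\hat\kappa)$, $j\le k-1$, is a nonzero polynomial in $\epsilon$ with nonnegative coefficients. Thus $\hat\kappa$ lies in the cone $\Gamma_{k-1}$ of $\R^{n-1}$, where $\partial_iS_{k-1}>0$, and $\epsilon\sum_i\partial_iS_{k-1}\le(k-1)S_{k-1}$ at $\hat\kappa$. It follows that
$$kS_k=S_1S_{k-1}-\sum_i\hat\kappa_i^2\,\partial_iS_{k-1}\ge-CsS_{k-1}\quad\text{at }\hat\kappa.$$
So $\KK(x')+s^{-1}P+Cs\,\nu\otimes\nu\in\Gamma_k$. By \eqref{basic} and \eqref{key},
\begin{equation}\label{key2}
(K-C)s^2\Fn\le C\T+C\chi s.
\end{equation}

We next bound $\Fn$ from below. Write $F=f(\lambda)$, where $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $w$. For large $s_0$, \eqref{shape} shows that $\lambda_1$ is comparable to $s$ and that $\lambda_2,\dots,\lambda_n$ are bounded. By symmetry and concavity, $\Fn\ge\min_if_i=f_1$. Put $S_j'=S_j(\lambda_2,\dots,\lambda_n)$, with $S'_{-1}=S'_n=0$. Then $S_j=\lambda_1S'_{j-1}+S'_j$, and $S'_j>0$ for $0\le j<k$. By Newton's inequalities, $jS'_j/S'_{j-1}$ is nonincreasing for $1\le j\le k$. In particular $S'_j\le CS'_{j-1}$ and $S_j\le C\lambda_1S'_{j-1}$ for these $j$. Since $c\le f\le C$ and $S_k=f^{k-l}S_l$, we obtain
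$$f_1=\frac f{k-l}\,\frac{S'_{k-1}S'_l-S'_kS'_{l-1}}{S_kS_l}\ge\frac fk\,\frac{S'_{k-1}S'_l}{S_kS_l}\ge\frac{cS'_l}{\lambda_1S_l},$$
$$\T\le C\frac{S_{k-1}}{S_k}\le\frac{C\lambda_1S'_{k-2}}{S_l}.$$
If $l\le k-2$, then $S'_{k-2}\le CS'_l$. The same is true for $l=k-1$, since then $f_1>0$ is equivalent to $S'_{k-1}/S'_{k-2}>f$. Therefore $s^2\Fn\ge c\T$. If $l=0$ we also have $s^2\Fn\ge cs$, while if $l>0$ then $\chi=0$. Hence \eqref{key2} fails for large $K$.
\end{proof}

\subsection{Other invariant cones}
Under the second alternative in \eqref{alt} the equation is uniformly elliptic, as in the theory of Lieberman and Trudinger \cite{LT}. Since $G$ is assumed oblique only along $u$, we give a direct argument.

\begin{proof}[Proof of Theorem \ref{T2}(i) when $F_r\ge c\T I$]
We first find a modulus of continuity for $Du$ on $\partial\Omega$. Integrating the bound of Theorem \ref{T1} along boundary geodesics gives
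$$u(x)\le u(y)+Du(y)\cdot(x-y)+C|x-y|^2,\qquad x,y\in\partial\Omega;$$
for distant points this is trivial. Let $r$ be small and $y\in\partial\Omega\cap B_r$. Put $e=\frac12P(0)(Du(y)-Du(0))$ and $\ell(x)=u(0)+(Du(0)+e)\cdot x$. Using the last inequality at $0$ and at $y$, together with $|x\cdot\nu(0)|\le C|x|^2$, we get
$$u-\ell\le-|e\cdot x|+C(r+|x|^2)\quad\text{on }\partial\Omega.$$
As $F_r(I)$ is a multiple of $I$, the function $u-\ell+C|x|^2$ is subharmonic. The Poisson kernel of $\Omega$ with pole $r\nu(0)$ is comparable to $r(r+|x|)^{-n}$; see \cite{Krantz}. Hence $-Cr\le Cr-c|e|r|\log r|$, that is, $|e|\le C/|\log r|$.

By \eqref{W2}, the function $\omega=|Du-Du(0)|$ now satisfies $\omega\le C/|\log r|+C\omega^2$ on the connected set $\partial\Omega\cap B_r$. Since $\omega$ is continuous and $\omega(0)=0$, it follows for small $r$ that $\omega\le C/|\log r|$ there.

Let $M=\sup_\Omega|D^2u|$, fix $R\ge1$ and take $r=R/M$. We may assume that $M$ is large in terms of $R$. Since also $\omega\le CM|x|$, we have on $\partial\Omega\cap B_r$
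$$\omega^2\le C|\log r|^{-1/2}R^{3/2}(|x|/r)^{3/2}\le(|x|/r)^{3/2}.$$
By \eqref{W1} and \eqref{W2}, $W_0\le C_0(|x|/r)^{3/2}$ on $\partial(\Omega\cap B_r)$, with $C_0$ independent of $R$. As $d\le|x|\le r$ and $\Fn\ge c\T$, the function
$$\Phi=C_0(|x|/r)^{3/2}+K\big(d/r-(d/r)^{3/2}\big)$$
satisfies
$$\LL\Phi\le\T\big[(C-cK)r^{-3/2}d^{-1/2}+CK/r\big]<\LL W_0\quad\text{in }\Omega\cap B_r,$$
for a fixed large $K$ and small $r$. So $W_0\le\Phi$, and $u_{\gamma\gamma}(0)\le C+KM/R$. The origin being arbitrary, we obtain $M\le C(1+M/R)$ with $C$ independent of $R$. We conclude by taking $R=2C$.
\end{proof}

\subsection{Operators without invariance}
Here Theorem \ref{T1} is unavailable, and we estimate all directions together. We remove the mixed derivatives by a correction term, as in \cite{LTU}. In place of a barrier we use the differentiated equation at a boundary maximum, in the spirit of \cite{Chen,JLL}.

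\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Choose a smooth function $\eta\ge\beta_0/2$ with $\eta(t)=t$ for $t\ge\beta_0$. Extend $\gamma$ and $q$ to $\bar\Omega_\rho$ by evaluating on $u$ the $C^{1,1}$ functions
$$\gamma=\nu+\frac{PG_p}{\eta(G_p\cdot\nu)},\qquad q=\frac{G_x+G_zp}{\eta(G_p\cdot\nu)}.$$
For $\xi\in\R^n$ write $b=\xi\cdot\nu$ and $\tau=\xi-b\gamma$, and define
$$V=u_{\xi\xi}+2b\,q\cdot\tau+a|Du|^2(|\tau|^2+b^2),\qquad N=e^{-Kd}(|\tau|^2+\Lambda b^2).$$
The constants $\Lambda,K\ge1$ are chosen below. Constants $C',c'$ may depend on them, but $C,c$ do not.

In case (ii), $\gamma$ is independent of $p$. By \eqref{first}--\eqref{second} we can fix $a\ge0$ so that, for constant unit $\xi$ and almost everywhere in $\Omega_\rho$,
\begin{equation}\label{VN}
\LL V\ge c\T|Du_\xi|^2-C\T,\qquad|\LL N|\le C'\T.
\end{equation}
In case (iii) we take $a=0$, and \eqref{VN} holds with additional errors $C\E$ and $C'\E$ respectively.

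Let $m$ be the maximum of $V/N$ over $x\in\bar\Omega_\rho$ and $|\xi|=1$, attained at $(x_0,\xi)$. It suffices to bound $m$. Suppose that $m$ is large and put $M=\Lambda m$. Then $|D^2u|\le CM$ in $\bar\Omega_\rho$ and $u_{\xi\xi}(x_0)\ge c'm$. Let $o(1)$ denote quantities tending to zero as $m\to\infty$ with $\Lambda,K$ fixed. In case (iii), F6 gives $\E\le o(1)m\T$.

By \eqref{int}, $d(x_0)<\rho$. If $x_0\in\Omega_\rho$, then $\LL(V-mN)\ge(c'-o(1))m^2\T>0$ almost everywhere near $x_0$. This contradicts the maximum principle for strong solutions \cite[Theorem 9.6]{GT}. Thus $x_0\in\partial\Omega$, where by \eqref{split}
$$V-mN=\big[u_{\tau\tau}+(a|Du|^2-m)|\tau|^2\big]+b^2\big[u_{\gamma\gamma}+a|Du|^2-M\big].$$
Both brackets are nonpositive. So $V-mN$ attains its maximum, zero, at $x_0$ either for a unit tangential $\xi$ or for $\xi=\gamma(x_0)$. We keep this $\xi$ constant and calculate at $x_0$.

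If $\xi$ is tangential, then $b=0$ and $D_\gamma N\le C-K$. Also $D_\gamma V\ge-CM$, by \eqref{third} and $G_{pp}\le0$. Hence $0\ge D_\gamma(V-mN)\ge m(K-C\Lambda)$, which we exclude by requiring $K>C\Lambda$.

If $\xi=\gamma(x_0)$, then $\tau=0$, $b=1$ and $u_{\gamma\gamma}=M+O(1)$. Moreover $mDN=-KM\nu+O(M)$ and $D_iV=u_{\gamma\gamma i}+O(M)$. The first order conditions at the maximum give
\begin{equation}\label{ggg}
|u_{\gamma\gamma e}|\le CM|e|\quad\text{for }e\perp\nu,\qquad u_{\gamma\gamma\gamma}\le(C-K)M.
\end{equation}
Write $F_r=\sum_\alpha\xi_\alpha\otimes\xi_\alpha$ and $\xi_\alpha=\tau_\alpha+b_\alpha\gamma$ with $\tau_\alpha\perp\nu$. Then $\sum|\tau_\alpha|^2\le C\T$ and $\sum b_\alpha^2=\Fn$. Put $\E'=\sum|Du_{\tau_\alpha}|^2$. By \eqref{third} and \eqref{ggg},
\begin{gather*}
F^{ij}u_{\gamma ij}\le MF^{ij}d_{ij}-KM\Fn+C\mathcal R,\\
\mathcal R=\T+M\sqrt{\T\Fn}+\sqrt{\T\E'}+|G_{pp}|\E'.
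\end{gather*}
On the other hand, \eqref{first} and \eqref{mixed} give
$$F^{ij}u_{\gamma ij}\ge M(F^{ij}A^k_{ij}+B_{p_k})\nu_k-C\T.$$
With $h$ as in \eqref{h}, we thus have
\begin{equation}\label{gen}
F_r\cdot h+B_p\cdot\nu+K\Fn\le C\mathcal R/M.
\end{equation}

It remains to estimate $\E'$. The matrix $Q=mP-PD^2uP$ satisfies $0\le Q\le CMI$, so $|Qe|^2\le CM\,Qe\cdot e$. By \eqref{mixed},
$$|Du_e|^2\le CM(2m|e|^2-u_{ee})\quad\text{for }e\perp\nu.$$
By \eqref{split} and \eqref{basic}, $\sum u_{\tau_\alpha\tau_\alpha}\ge-M\Fn-C\T$. Consequently
$$\E'\le CM^2(\Lambda^{-1}\T+\Fn).$$
In case (ii), $G_{pp}=0$. In case (iii), \eqref{mixed} gives $PDu_{\tau_\alpha}=PDu_{\xi_\alpha}+O(|b_\alpha|)$, whence $\E'\le C(\E+\T)\le o(1)M\T$.

Finally, $F_r\cdot h\ge\sigma\T-\mu_0\Fn-C\sqrt{\T\Fn}$ by \eqref{conv}, and $B_p\cdot\nu\ge-o(1)\T$ by F5$^+$ or \eqref{sign}. So \eqref{gen} becomes
$$\sigma\T+(K-\mu_0)\Fn\le C\sqrt{\T\Fn}+(C\Lambda^{-1/2}+o(1))\T.$$
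Choose $\Lambda$ with $C\Lambda^{-1/2}\le\sigma/4$, and then $K\ge\mu_0+C^2/\sigma$ large enough also for the tangential case. We obtain $\sigma/2\le o(1)$, which bounds $m$.
\end{proof}

\section{Examples and applications}\label{S4}

\subsection{Counterexamples}
For $A=0$ in two dimensions, Urbas \cite{Urbas} showed that second derivative bounds need structure conditions on the boundary operator. Our first construction shows that strict regularity does not compensate for a lack of concavity, however small.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
We seek $u$ as the partial Legendre transform of a function $v(y)$ with $v_{11}>0$:
$$x=(v_1,y_2,\dots,y_n),\qquad u=y_1v_1-v,\qquad Du=(y_1,-v_2,\dots,-v_n).$$
Let $\hat D^2v$ be $D^2v$ with its first row and column replaced by zeros. Then
$$w=Q+\frac{\zeta\otimes\zeta}{v_{11}},\qquad Q=-\hat D^2v-A(Du),\qquad\zeta=(1,-v_{12},\dots,-v_{1n}).$$
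Since $S_j$ is affine along rank one directions, $S_j(w)=S_j(Q)+T_j/v_{11}$, where $T_j=DS_j(Q)\cdot(\zeta\otimes\zeta)$. The equation $S_k(w)=1$ becomes
\begin{equation}\label{leg}
T_k=v_{11}(1-S_k(Q)),
\end{equation}
which is analytic also where $v_{11}=0$. On $y_n=0$ we prescribe
\begin{gather*}
v=\tfrac12(\epsilon+y_2^2+\dots+y_{n-1}^2)y_1^2+\tfrac1{12}y_1^4,\\
-v_n+\theta\sqrt{1+y_1^2+v_2^2+\dots+v_n^2}=\theta.
\end{gather*}
The second relation determines an analytic function $v_n=\frac\theta2y_1^2+O(y_1^4)$.

At $(y,\epsilon)=0$ we have $A=-I$, and all second derivatives of $v$ other than $v_{nn}$ vanish. Hence, at this point,
$$T_j=\binom{n-2}{j-1}+(1-v_{nn})\binom{n-2}{j-2}.$$
So \eqref{leg} has the simple root $v_{nn}=1+\frac{n-k}{k-1}$, and at this root $T_j>0$ for $1\le j<k$. By the implicit function and Cauchy--Kovalevskaya theorems, there is a solution $v$, analytic in $(y,\epsilon)$ near $0$. Since $v_{11n}(0)=\theta$, we have
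$$v_{11}\ge\epsilon+y_1^2+\dots+y_{n-1}^2+\tfrac\theta2y_n$$
for $|y_i|\le r_1$, $y_n\ge0$ and $0<\epsilon\le r_1$, if $r_1$ is small. Decreasing $r_1$, we also ensure that $|Du|\le\frac14$, and that $v_{11}$ is so small that $S_j(w)>0$ for $j<k$.

The map $y\mapsto x$ is strictly increasing in $y_1$ and fixes the origin, and $\pm x_1\ge r_1^3/3$ at $y=\pm r_1e_1$. Its image therefore contains a closed half ball $B^+\subset\{x_n\ge0\}$, centred at $0$ and independent of $\epsilon$. We obtain smooth admissible solutions $u_\epsilon$ in $B^+$ with
$$D_nu_\epsilon+\theta\sqrt{1+|Du_\epsilon|^2}=\theta\quad\text{on }x_n=0,\qquad D_{11}u_\epsilon(0)=1/\epsilon.$$
Away from the origin, all their derivatives are bounded uniformly in $\epsilon$.

Take a smooth bounded convex domain $\Omega_0\subset\{x_n>0\}$ whose boundary contains a neighbourhood of $0$ in $\{x_n=0\}$ and has positive principal curvatures wherever $\nu_n\le\frac12$. Let $\Omega=r\Omega_0\subset B^+$. Then
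$$\KK=-D^2d+(\nu_n+D_\nu u_\epsilon)P\ge\tfrac14P.$$
This follows from convexity where $\nu_n\ge\frac12$, and holds elsewhere if $r$ is small. The function $\varphi_\epsilon=D_\nu u_\epsilon+\theta\sqrt{1+|Du_\epsilon|^2}$ equals $\theta$ near the origin. It is therefore bounded in every $C^j(\partial\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Put $t=1-|x|^2$, and let $u(0)=0$, $Du=(1-y(t))x$, with $y(0)=0$. On $\partial\Omega$ we then have $D_\nu u=-1$ and $\KK=(1+D_\nu u)P=0$. Furthermore
\begin{gather*}
w=\mu I+2y'\,x\otimes x,\qquad\mu=\epsilon+t+\tfrac t2(1-y)^2-\tfrac12y^2,\\
\tilde F_{n-1}(w)^n=(n-1)\mu\,\big[(n-1)\mu+2(1-t)y'\big]^{n-1}.
\end{gather*}
The last expression equals $n-1$ if $y$ solves
$$2(1-t)y'=\mu^{-1/(n-1)}-(n-1)\mu,\qquad y(0)=0.$$
Let $0<\epsilon,t\le t_0$, with $t_0$ small. The inequality $y^2\le t$ holds initially. As long as it holds, we have $\epsilon+t/2\le\mu\le\epsilon+3t$. Since $n\ge4$, this gives $0<y'\le Ct^{-1/3}$, and so $y^2\le Ct^{4/3}\le t/2$. The solution therefore exists on $[0,t_0]$, with $t_0$ independent of $\epsilon$. Its derivatives on $[t_0/2,t_0]$ are bounded uniformly in $\epsilon$.

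Now replace $y'$ by $\eta y'$, where $0\le\eta\le1$ is a fixed smooth function, equal to $1$ on $[0,t_0/2]$ and supported in $[0,t_0)$. The new $y$ is defined on $[0,1]$ and satisfies $y'\ge0$ and $y^2\le t$. Thus $w\ge(\epsilon+t/2)I$. The function $B_\epsilon=\tilde F_{n-1}(w)$ equals $(n-1)^{1/n}$ for $t\le t_0/2$. Hence it is bounded in every $C^j(\bar\Omega)$ and bounded away from zero. But $y'(0)\to\infty$ as $\epsilon\to0$.
\end{proof}

\subsection{Conformal geometry}
Theorems \ref{T1} and \ref{T3} remain valid on a smooth compact Riemannian manifold $(\bar\Omega,g)$ with boundary, when $D$ is the covariant derivative. The following changes are needed in Sections \ref{S2} and \ref{S31}.

First, $D^3u$ is symmetric up to $O(1)$, which does not affect \eqref{first}, \eqref{chain} or \eqref{third}. In commuting fourth derivatives, every second derivative of $u$ that appears carries one of the indices $\xi,i,j$. Hence
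$$F^{ij}(u_{\xi\xi ij}-u_{ij\xi\xi})=O\big(\T+\T|Du_\xi|+\sqrt{\T\E}\big).$$
So the inequality \eqref{second} persists, with $\xi$ extended as a unit field satisfying $D\xi=0$ at the point considered. The proofs of \eqref{int} and Lemma \ref{L1} are then unchanged. In \eqref{field} we read $\xi+S(x-x_0)$ in normal coordinates at $x_0$.

Second, in Section \ref{S31} we identify vectors at $x$ and $x'$ by parallel transport along the normal geodesic, and we define $W$ in a coordinate chart. By \eqref{chain}, $\LL W$ acquires an error $C\sqrt{\T\E}$. At the maximum point, \eqref{shape} bounds this by $C\T+Cs\sqrt{\T\Fn}$. Terms of this form were already absorbed in the proof of \eqref{key}.

Now let $n\ge3$ and $\tilde g=e^{-2u}g$. The Schouten tensor of $\tilde g$ is $D^2u-A$, where
$$A=\tfrac12|p|^2g-p\otimes p-A_g$$
is strictly regular and $A_g$ is the Schouten tensor of $g$. Prescribing the curvature $F_{k,l}$ of $\tilde g$, and the mean curvature of its boundary, leads to
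\begin{equation}\label{yam}
F_{k,l}(D^2u-A)=\psi e^{-2u}\ \text{ in }\Omega,\qquad D_\nu u=\tilde he^{-u}-h_g\ \text{ on }\partial\Omega.
\end{equation}
Here $\psi>0$ and $\tilde h$ are smooth, and $h_g$ is the mean curvature in the metric $g$. Since $\KK=-D^2d+(D_\nu u)P$, the numbers $e^u\kappa_i$ are the principal curvatures of $\partial\Omega$ in the metric $\tilde g$. We arrive at the following result.

\begin{Corollary}\label{Cor}
Let $k\ge2$ and let $u\in C^4(\bar\Omega)$ be an admissible solution of \eqref{yam}. If the principal curvatures of $\partial\Omega$ with respect to $\tilde g$ satisfy $S_1,\dots,S_{k-1}\ge0$, then $|D^2u|\le C$, where $C$ depends on $(\bar\Omega,g)$, $\psi$, $\tilde h$ and $|u|_{1;\Omega}$. In particular the estimate holds when $\tilde h\ge0$ and either $k=2$ or $\partial\Omega$ is umbilic.
\end{Corollary}

No conformal flatness is assumed. The case $(k,l)=(2,0)$ is due to Chen and Wei \cite{CW}.

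\subsection{Final remarks}
For orthogonally invariant operators, Theorem \ref{T2} removes the alternative between quasilinearity and F6 in \cite[Theorem 1.2]{JT1} altogether. We have not been able to decide whether \eqref{main} holds when none of (i)--(iii) is satisfied. Without invariance, the third order term $F^{ij}u_{ik\xi}S_{kj}$ in Lemma \ref{L1} is not controlled by concavity. Without quasilinearity or F6, we cannot absorb the term $|G_{pp}|\E'$ in \eqref{gen}.

\begin{thebibliography}{99}

\bibitem{Chen} S.-Y. S. Chen, \emph{Boundary value problems for some fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 30 (2007), 1--15.

\bibitem{CW} X. Chen and W. Wei, \emph{The $\sigma_2$-curvature equation on a compact manifold with boundary}, arXiv:2307.13942.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

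\bibitem{HJ} Z. Hu and F. Jiang, \emph{Oblique boundary value problems for $(n-1)$-type augmented Hessian equations}, arXiv:2610.11400.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem{JT1} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations I}, Bull. Math. Sci. 8 (2018), 353--411; arXiv:1511.08935.

\bibitem{JT2} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations II}, Nonlinear Anal. 154 (2017), 148--173.

\bibitem{JT3} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations III}, Comm. Partial Differential Equations 44 (2019), 708--748.

\bibitem{JLL} Q. Jin, A. Li and Y. Y. Li, \emph{Estimates and existence results for a fully nonlinear Yamabe problem on manifolds with boundary}, Calc. Var. Partial Differential Equations 28 (2007), 509--543.

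\bibitem{Krantz} S. G. Krantz, \emph{Calculation and estimation of the Poisson kernel}, J. Math. Anal. Appl. 302 (2005), 143--148.

\bibitem{LN} Y. Y. Li and L. Nguyen, \emph{Counterexamples to $C^2$ boundary estimates for a fully nonlinear Yamabe problem on manifolds with boundary}, Adv. Nonlinear Stud. 12 (2012), 783--797.

\bibitem{LT} G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem{LTU} P.-L. Lions, N. S. Trudinger and J. Urbas, \emph{The Neumann problem for equations of Monge-Amp\`ere type}, Comm. Pure Appl. Math. 39 (1986), 539--563.

\bibitem{Lyu} Y. Lyu, \emph{On the Neumann problem for the $k$-Hessian equation in uniformly convex domains}, arXiv:2612.06290.

\bibitem{MQ} X.-N. Ma and G. Qiu, \emph{The Neumann problem for Hessian equations}, Comm. Math. Phys. 366 (2019), 1--28.

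\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{Urbas} J. Urbas, \emph{Nonlinear oblique boundary value problems for Hessian equations in two dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 507--575.

\end{thebibliography}

\end{document}
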